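\documentclass{article}
\usepackage{amsmath,amssymb}

\title{The sum over histories of a discrete, unitary, causal theory is positive and generically finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Wall's discrete unitary causal theories of quantum gravity, the inner product between two networks is a sum over histories. It was known to be gauge-degenerate provided that it can be summed, and to be positive on states with a finite past. Both restrictions are removed here for regions of space with a boundary. The total amplitude of the histories with $t$ transitions grows at most polynomially in $t$, so the Abel-regulated sum converges for every value $c<1$ of the regulator. It is positive on all states, including those with an infinite past. For almost every overall phase of the transition matrices, it has a finite and gauge-degenerate limit as $c\to1$, which defines a Hilbert space of physical states. The same holds for closed universes carrying a conserved nonnegative charge, such as the worldline of an observer. The case of a closed universe without such a charge is not settled.
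\end{abstract}

\tableofcontents

\section{Introduction}

This article will show that the discrete unitary causal theories (DUCT's) of Wall \cite{wall} have a physical Hilbert space in every region with a boundary, for almost every value of one coupling constant. Nothing will be assumed about the convergence of the sum over histories, or about the existence of a first moment of time.

\subsection{Motivating Remarks}

A state of a DUCT is a superposition of networks whose vertices each carry a future arrow and a past arrow. A cycle of future arrows is an ``initial evolution region'' (IER), and a cycle of past arrows is a ``final evolution region'' (FER). A unitary matrix $U$ gives the amplitudes for replacing an IER by a FER. These replacements are gauge symmetries. The physical inner product sums over all ways of evolving one network into another, forwards in some places and backwards in others.

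This sum is automatically hermitian. Three more properties are needed, and Ref.~\cite{wall} leaves each of them incomplete.

\paragraph{Finite} The sum is regulated by a factor of $c$ for each transition. Wall bounds its growth by an exponential, which gives convergence for small $c$. That it can be continued to $c=1$ is an assumption.

\paragraph{Degenerate} Gauge-equivalent states are shown to differ by a null vector. This uses finiteness, and the further assumption that two classes of histories can be resummed separately.

\paragraph{Positive} Positivity is shown for ``original'' states, which can be evolved back to networks with no FER. Every closed network has a FER, so this is a result about regions with a boundary. Wall asks whether the other states of such a region can have negative norm.

\medskip
The last question has no obvious answer. The continuum analogue of the sum is group averaging, which for a single constraint is positive by the spectral theorem \cite{single}. For the de Sitter group, Marolf and Yu have recently proven positivity for multiparticle states of sufficiently large total weight. They also found lighter states whose norms converge and are negative \cite{MY}. In operator theory, the regulated sum for one clock is the Poisson kernel of a contraction, which is positive \cite{SNF}. Its extensions to several contractions, commuting in a prescribed pattern, require extra positivity conditions \cite{SNF,Li}. In a DUCT the number of clocks is unbounded, and their pattern of commutation is in superposition. Related models of graph dynamics either have a global clock \cite{AM} or are so far classical \cite{ACM}. I know of no earlier improvement on Wall's results for the DUCT itself.

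Let $\langle\phi|\psi\rangle_{c,\theta}$ be the regulated inner product of the theory with transition matrices $e^{i\theta}U$. It is a power series in $c$, in which histories with the same number of transitions are added first. Since the number of transitions measures spacetime volume, $\theta$ plays the role of a cosmological constant.

\paragraph{Theorem.} \emph{Consider a bosonic DUCT with finitely many vertex states, in which each IER or FER has a nonzero amplitude to only finitely many others. Fix a boundary, and let $\phi,\psi$ be finite superpositions of networks whose components all meet the boundary.}
\begin{enumerate}
\item[(a)] \emph{If these networks have at most $n$ vertices, the coefficient of $c^t$ in $\langle\phi|\psi\rangle_{c,\theta}$ is $O(t^{3n})$. Hence the series converges for $0\le c<1$.}
\item[(b)] \emph{$\langle\psi|\psi\rangle_{c,\theta}\ge0$ for all $0\le c<1$ and all $\theta$. Hence the Abel sum is nonnegative whenever it exists.}
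\item[(c)] \emph{Outside a set of $\theta$ of Lebesgue measure zero, the Abel sum $\lim_{c\to1}\langle\phi|\psi\rangle_{c,\theta}$ exists and is finite for all $\phi,\psi$.}
\item[(d)] \emph{Outside such a set, the Abel sum is also degenerate under all the gauge transformations $e^{i\theta}U$.}
\end{enumerate}
\emph{The same statements hold for connected closed networks whose vertices carry nonnegative integer charges, if every transition conserves charge and the total charge is nonzero.}

\medskip
The exceptional set of phases cannot be dropped (section \ref{exam}).

\subsection{Outline of this Article}

Section \ref{kin} sets up the kinematics. Section \ref{dyn} puts every history into a normal form and proves (a). The normal form always fires the cycle reached by following future arrows. This is the rule of Wilson's cycle-popping algorithm \cite{wilson}, and it corresponds to Viennot's decomposition of heaps into pyramids \cite{heaps}. The new point is that the rule is almost reversible, which controls quantum amplitudes.

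Section \ref{IP} proves the other three statements. Positivity comes from a gauge fixing which alternates between the two directions of time. Finiteness is deduced from positivity by a theorem of Plessner, and degeneracy follows from finiteness.

Section \ref{exam} gives examples, and section \ref{pros} describes what remains open. Appendix \ref{sym} deals with symmetry factors and with charged closed universes.

\section{Kinematics}\label{kin}

Symmetry factors can be eliminated by ordering the edges at each vertex. Appendix \ref{sym} shows that Wall's inner product is the restriction of the one defined below to states which are symmetric under reordering. In this description $U$ is a contraction, so only $\|U\|\le1$ will be assumed until section \ref{degen}.

Each vertex has one of finitely many \emph{types}. The type specifies an ordered list of ports, a future arrow and a past arrow, and possibly other labels. Each arrow points to a port or to the vertex itself. A \emph{boundary} is a finite ordered list of \emph{terminals}. A \emph{network} is a finite set of vertices, together with edges which pair up all the ports and terminals. An edge may join two terminals. Every component is required to contain a terminal.

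Such a network is rigid: an automorphism which fixes the terminals must fix their neighbors, the ports of those neighbors, and so on. The isomorphism classes of networks will be taken as an orthonormal basis for the kinematic inner product $\langle\cdot|\cdot\rangle_{\rm K}$, with norm $\|\cdot\|$. All states below are finite superpositions.

The \emph{future path} of a vertex is obtained by following future arrows from it. If the path reaches a terminal, the vertex is \emph{future-locked}. Otherwise the vertex is \emph{future-free}, and the path ends in a cycle, which is an IER. Past paths, \emph{past-free} vertices and FER's are defined in the same way. Two distinct IER's are disjoint, as are two distinct FER's.

An IER or FER includes the edges along which its cycle runs, and its other ports are its \emph{legs}.\footnote{One may instead include all edges between its vertices. Both conventions appear in Ref.~\cite{wall}, and the proofs apply to either.} Cutting it out leaves a \emph{complement} $C$. The network obtained by filling the hole with $i$ is written $C\!\smile\! i$.

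\section{Dynamics}\label{dyn}

\subsection{Transitions}\label{transit}

For each set of legs there is a matrix $U_{ai}$ from IER's $i$ to FER's $a$, which is covariant under renaming the legs. It has norm at most one, and finitely many nonzero entries in each row and column. To \emph{fire} $i$ is to replace it by some $a$, with amplitude $U_{ai}$. This \emph{consumes} the vertices of $i$ and \emph{creates} those of $a$. The reverse operation \emph{unfires} $a$, with amplitude $\overline{U_{ai}}$.

Consider the Hilbert space whose orthonormal basis consists of networks with one marked IER, and the analogous space for FER's. Firing the marked IER maps the first space to the second, and preserves the complement. \emph{This map is a contraction.} To see this, fix a complement $C$. Its automorphisms permute the legs of the hole, and by rigidity they act freely on the fillings. The block belonging to $C$ is therefore the restriction of $U$ to the invariant vectors.

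\subsection{The Sum over Histories}

A \emph{forward history} is a finite sequence of firings. Two sequences are identified if they are related by exchanging consecutive firings, the second of which consumes nothing created by the first. Backward histories are defined in the same way.

Wall's rule against backtracking says that a \emph{history} from $A$ to $B$ consists of a forward part and a backward part, which consume disjoint sets of vertices of $A$ and together produce $B$. Performing the forward part first gives an intermediate network $J$. Thus a history is also a pair of forward histories
\begin{equation}\label{pair}
h:A\to J,\qquad h':B\to J,
\end{equation}
such that no vertex of $J$ is created by both.

Let $G_{f,b}(B,A)$ be the sum of the amplitudes of the histories with $f$ firings and $b$ unfirings. This is a finite sum. Extend it antilinearly in $B$ and linearly in $A$, and set
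\begin{equation}\label{G}
G(\phi,\psi)=\sum_{f,b\ge0}z^f\bar z^{\,b}\,G_{f,b}(\phi,\psi),\qquad z=ce^{i\theta}.
\end{equation}
Until convergence has been shown, this is a formal series. Time reversal, which exchanges the two arrows and replaces $zU$ by its adjoint, leaves $G$ unchanged.

\paragraph{Lemma 1.} \emph{Let $h:A\to J$ be a forward history.}
\begin{enumerate}
\item[(i)] \emph{If $h$ creates a vertex of $J$, it creates the whole past path of that vertex. The path ends in a FER which is the output of a firing in $h$.}
\item[(ii)] \emph{If $h$ consumes a vertex of $A$, it consumes the whole future path of that vertex. The path ends in an IER which is fired by $h$, and this firing can be done first.}
\end{enumerate}

Proof: When a vertex is created, its past arrow points to a vertex of the same FER. If that vertex is later consumed, the edge is reattached to a vertex created by the later firing. So along a past path in $J$, each vertex was created by the same firing as its predecessor, or by a later one. The path cannot reach a terminal, and all vertices of its final cycle come from one firing. This proves (i), and (ii) is its time reverse. Q.E.D.

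\medskip
The next identity is Wall's degeneracy argument (\cite{wall}, section 4.2), with the regulator kept in place.

\paragraph{Lemma 2.} \emph{Let $G^\circ(\phi;C\!\smile\! i)$ be the part of $G(\phi,C\!\smile\! i)$ coming from histories which do not fire the displayed IER. Then}
\begin{equation}\label{cancel}
G\Big(\phi,\;C\!\smile\! i-z\sum_aU_{ai}\,C\!\smile\! a\Big)
=\sum_{i'}\big(1-|z|^2U^\dagger U\big)_{i'i}\;G^\circ(\phi;C\!\smile\! i').
\end{equation}

Proof: By Lemma 1, a forward part which does not fire an IER does not touch it, and similarly for backward parts and FER's. Take the histories from $C\!\smile\! a$ which do not unfire $a$, and precede them by the firing $i\to a$. As $a$ varies, this gives exactly the histories from $C\!\smile\! i$ which fire $i$. These cancel on the left, leaving $G^\circ(\phi;C\!\smile\! i)$.

Every other history from $C\!\smile\! a$ consists of an unfiring $a\to i'$, followed by a history which does not fire $i'$. Summing $|z|^2U_{ai}\overline{U_{ai'}}$ over $a$ gives the remaining term. Q.E.D.

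\subsection{A Normal Form}

The boundary provides a numbering $v_1,v_2,\dots$ of the vertices. Start with the list of terminals. Find the first item on the list whose edge leads to an unnumbered vertex. Give that vertex the next number, append its ports to the list, and repeat. The item through which $v_j$ is found will be called the $j$th \emph{socket}. A transition which avoids $v_1,\dots,v_{j-1}$ changes neither their numbers nor the $j$th socket, although it may replace $v_j$.

Suppose that the future path of $v_j$ ends in an IER without meeting $v_1,\dots,v_{j-1}$. Call this IER the \emph{target of clock $j$}, and call the part of the path before it the \emph{stem}. Whether a marked IER is the target, and what the stem is, can be read off from its complement.

Let $L_j$ be the operator which fires the target of clock $j$, and which vanishes if there is none. Let $R_j$ be the part of $L_j$ with empty stem, i.e.\ the part which replaces $v_j$. A \emph{run} of clock $j$ is a nonempty sequence of firings of its target, the last of which has empty stem.

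\paragraph{Lemma 3.} \emph{Every forward history $h:A\to J$ can be ordered in exactly one way as a succession of runs of clocks $j_1<\dots<j_k$. If clock $j$ runs, then $h$ creates the $j$th vertex of $J$. If $h$ creates a FER of $J$ whose first vertex is $v_j$, then clock $j$ runs.}

\medskip
Proof: Starting with $j=1$, ask whether the part of $h$ not yet performed consumes the current $v_j$. If not, move on to $j+1$. If so, Lemma 1(ii) shows that clock $j$ has a target, and that it can be fired next. (The path avoids $v_1,\dots,v_{j-1}$, because they will not be consumed.) Fire it and ask again.

The answer can change from yes to no only when $v_j$ is replaced, so this procedure divides $h$ into runs. Any division into runs must follow it, since a run of clock $j$ ends by replacing $v_j$ and later runs leave $v_j$ alone. This proves the first two claims.

After a firing by clock $j$, the future path of $v_j$ enters the new FER. If the run continues, it consumes $v_j$, and hence by Lemma 1(ii) part of that FER. So a FER which survives to the end was created by the last firing in a run of some clock $j$. It then contains $v_j$ and none of $v_1,\dots,v_{j-1}$. Q.E.D.

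\medskip
A \emph{schedule} $\tau$ is a list of clocks $j_1<\dots<j_k$ with run lengths $t_1,\dots,t_k\ge1$. Write $|\tau|=t_1+\dots+t_k$. The forward histories with this schedule are summed by
\begin{equation}
\Lambda_\tau=R_{j_k}L_{j_k}^{t_k-1}\cdots R_{j_1}L_{j_1}^{t_1-1}.
\end{equation}
If two forward histories ending at $J$ create a common vertex, they create a common FER by Lemma 1(i). By Lemma 3, they therefore create a common vertex if and only if their schedules share a clock. Consequently
\begin{equation}\label{sched}
G_{f,b}(\phi,\psi)=\sum_{\tau,\tau'}\langle\Lambda_{\tau'}\phi\,|\,\Lambda_\tau\psi\rangle_{\rm K},
\end{equation}
where $|\tau|=f$, $|\tau'|=b$, and the two schedules have no clock in common.

\subsection{Why the Sum Converges}

The operator $L_j$ need not be a contraction, because its output does not record which FER is the new one. However, the missing information can be encoded in a sequence which never increases.\footnote{The resulting binomial count resembles the bound of Fomin and Villanger on connected sets with small boundary \cite{FV}.}

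\paragraph{Lemma 4.} \emph{If every network in $\psi$ has at most $m$ FER's, and $t=|\tau|$, then}
\begin{equation}\label{norm}
\|\Lambda_\tau\psi\|^2\le\binom{t+m}{m}\|\psi\|^2,\qquad
\|L_1^t\psi\|^2\le\binom{t+m}{m}\|\psi\|^2 .
\end{equation}

Proof: Define the \emph{rank} of a firing by clock $j$ to be the number of FER's which avoid the target, the stem, and $v_1,\dots,v_{j-1}$. It depends only on the complement. Write $L_j=\sum_rL_{j,r}$ according to rank, and similarly for $R_j$.

The output network and the rank together determine which FER is new. Indeed, suppose the output has $p$ FER's which avoid $v_1,\dots,v_{j-1}$. List those met by the future path of $v_j$ in order of first contact. If the new one is the $k$th, then $r=p-k$. Recording the rank is thus as good as marking the new FER, and section \ref{transit} gives
\begin{equation}\label{instr}
\sum_r\|L_{j,r}\chi\|^2\le\|\chi\|^2
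\end{equation}
for every state $\chi$. The same holds for $R_j$.

Now consider two consecutive firings, the first of which creates $a$. If they belong to the same clock $j$, the second stem and target together contain the first stem and a vertex of $a$. If the second belongs to a clock $j'>j$, then the first stem was empty, and $a$ contains $v_j$, which is among $v_1,\dots,v_{j'-1}$. In either case, a FER counted by the second rank is different from $a$, and avoids the first stem and $v_1,\dots,v_{j-1}$. It was therefore counted by the first rank.

Hence only sequences with $m\ge r_1\ge\dots\ge r_t\ge0$ contribute, and there are $\binom{t+m}{m}$ of them. By Eq.~(\ref{instr}), the squared norms of their contributions add up to at most $\|\psi\|^2$. The Cauchy--Schwarz inequality gives Eq.~(\ref{norm}). Q.E.D.

\medskip
Suppose that every network in $\phi$ and $\psi$ has at most $n$ vertices, of which at most $m$ are past-free. Then
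\begin{equation}\label{poly}
\sum_{f+b=t}|G_{f,b}(\phi,\psi)|\le(2nt+1)^{3m}\,\|\phi\|\,\|\psi\| .
\end{equation}

Proof of Eq.~(\ref{poly}): Take a contributing history, written as in Eq.~(\ref{pair}). Every vertex of $J$ belongs to $A$ or $B$, so only the first $2n$ clocks can run. The vertices of $J$ created by $h$ are vertices of $B$, and they are past-free in $B$ by Lemma 1(i). By Lemma 3, $h$ has at most $m$ runs. The same is true of $h'$.

Each run is specified by a clock and a length, so at most $(2nt+1)^{2m}$ pairs of schedules contribute to Eq.~(\ref{sched}). Each network has at most $m$ FER's. By Lemma 4, each pair of schedules contributes at most $\binom{t+m}{m}\|\phi\|\|\psi\|\le(t+1)^m\|\phi\|\|\psi\|$. Q.E.D.

\medskip
Taking $m=n$ proves part (a) of the theorem. It will also matter that for fixed $m$ the bound is polynomial in $n$, and that it is independent of $U$ and of the boundary.

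\section{Properties of the Inner Product}\label{IP}

\subsection{Positivity}\label{pos}

The strategy is to evolve a state in one direction until part of it can be frozen, and then to remove that part. Always going forwards need not terminate, since the region may expand faster than it is removed. Alternating between the two directions of time will terminate.

Absorb $e^{i\theta}$ into $U$, so that $z=c$. It suffices to treat matrices $U$ which vanish on regions with more than $K$ vertices, for some $K$. To see this, truncate a general $U$ in this way. The result is still a contraction, each coefficient of $G$ is unchanged once $K$ is large, and Eq.~(\ref{poly}) holds uniformly in $K$. So $G$ is the limit of its truncated versions.

Write $L=L_1$, and let ``target'' refer to clock 1. Call the future path of $v_1$, including its final IER if it has one, the \emph{lasso}. The \emph{remainder} is obtained by deleting the vertices of the lasso and turning their ports into new terminals, which are listed after the old ones. (For a network without vertices the lasso is empty.)

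A network is determined by its remainder and by the list $S$ of vertex types along its lasso. So a state $\xi$ has components $\xi_S$, which are states of the remainder, and $\sum_S\|\xi_S\|^2=\|\xi\|^2$. The sum over those histories which leave the lasso untouched is
\begin{equation}\label{rem}
G_{\rm rem}(\xi',\xi)=\sum_SG(\xi'_S,\xi_S).
\end{equation}
Let $D$ apply the matrix $1-c^2U^\dagger U$ to the target, and act as the identity if there is no target.

\paragraph{Lemma 5.} \emph{As formal series in $c$,}
\begin{equation}\label{halt}
G\big((1-cL)\phi,\,(1-cL)\psi\big)=G_{\rm rem}(\phi,D\psi).
\end{equation}

Proof: Let $G^\circ(B,A)$ be the sum over histories which do not fire the target of $A$. (If $A$ has no target, all histories count.) Lemma 2 gives $G(\phi,(1-cL)\psi)=G^\circ(\phi,D\psi)$, so it remains to show that
\begin{equation}\label{half}
G^\circ(B,A)-G^\circ(cLB,A)=G_{\rm rem}(B,A).
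\end{equation}
Take any history $(h,h')$ from $A$ to $B$ which touches the lasso. Follow the lasso from the first socket until an edge leads to a touched vertex. Up to that edge, the path is the same in $A$ and $B$. There are two cases.

Case \#1: The edge leads into the region changed by the forward part. By Lemma 1(ii), $h$ fires the target of $A$.

Case \#2: The edge leads into the region changed by the backward part. In $B$ it then leads to a vertex consumed by $h'$. By Lemma 1(ii), $h'$ consumes the rest of the lasso of $B$ and fires its target.

So in a history counted by $G^\circ(B,A)$, either the lasso is untouched or $h'$ fires the target of $B$, but not both. It must be shown that the second kind add up to $G^\circ(cLB,A)$. If $B$ has no target, both are zero. Otherwise write $B=C\!\smile\! i$, with $i$ the target.

As in Lemma 2, histories to $B$ in which $h'$ fires $i$ correspond to histories to $C\!\smile\! a$ in which $h$ does not create $a$. The forward part is unchanged, and the amplitudes differ by $c\,\overline{U_{ai}}$. Moreover, $G^\circ(C\!\smile\! a,A)$ contains no other histories. For the lasso of $C\!\smile\! a$ passes through a vertex of $a$. If $h$ creates this vertex, then the lasso is touched, and Case \#2 is impossible because $h'$ would consume the same vertex. Hence $h$ fires the target of $A$. This proves Eq.~(\ref{half}). Q.E.D.

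\paragraph{Lemma 6.} \emph{Suppose $G(\psi,\psi)<0$ for some $0\le c<1$. Then there is a state $\psi'$, on an enlarged boundary, with $G(\psi',\psi')<0$ and the following properties. Each network $X'$ in $\psi'$ comes from a network $X$ in $\psi$ by firing the target some number of times, possibly exchanging the final target for another IER, and taking the remainder. Every past-free vertex of $X'$ is a past-free vertex of $X$.}

\medskip
Proof: First consider the last claim, for any $X'$ obtained in this way. After each firing, every FER which has been created and is still present meets the lasso. The newest one does so because the path enters it. An older one which survives the firing must have met the stem, which is unchanged.

By Lemma 1(i), the past path of any created vertex goes around one of these FER's, so it is cut when the lasso is deleted. The past path of a past-free vertex of $X'$ therefore consists of vertices of $X$, and it was already a past path in $X$. Exchanging the final target does not affect this.

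Next, Eq.~(\ref{halt}) gives the formal identity
\begin{equation}\label{expand}
G(\psi,\psi)=\sum_{t,t'\ge0}c^{t+t'}\,G_{\rm rem}\big(L^{t'}\psi,\,DL^t\psi\big).
\end{equation}
Let the networks in $\psi$ have at most $n$ vertices. The remainders on the right have at most $n+K(t+t')$ vertices, and at most $n$ of these are past-free. By Eqs.~(\ref{norm}), (\ref{poly}) and (\ref{rem}), the coefficient of $c^s$ in $G_{\rm rem}(L^{t'}\psi,DL^t\psi)$ is bounded by a fixed polynomial in $s,t,t'$. So the triple series converges absolutely for $c<1$, and Eq.~(\ref{expand}) holds numerically.

It follows that $G_{\rm rem}(\xi,D\xi)<0$ for some finite sum $\xi=\sum_{t\le T}c^tL^t\psi$. For each set of legs, $1-c^2U^\dagger U$ is a positive matrix which differs from the identity only in a finite block. Its square root $D^{1/2}$ acts on the target alone, so it commutes with histories which leave the lasso untouched. With $\eta=D^{1/2}\xi$,
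\begin{equation}
0>G_{\rm rem}(\xi,D\xi)=\sum_SG(\eta_S,\eta_S).
\end{equation}
Take $\psi'$ to be a component $\eta_S$ whose term is negative. Q.E.D.

\medskip
Proof of (b): Let $P_+(m)$ be the statement that $G(\psi,\psi)\ge0$, for every boundary, whenever the networks in $\psi$ have at most $m$ future-free vertices. Define $P_-(m)$ in the same way using past-free vertices.

$P_+(0)$ holds because such networks have no IER, so that $h$ and $h'$ are trivial and $G$ is the kinematic inner product. It will be shown that
\begin{equation}\label{zigzag}
P_-(m-1)\;\Longrightarrow\;P_+(m).
\end{equation}
Time reversal exchanges $P_+$ with $P_-$, so all of these statements then follow by induction.

Suppose that $\psi$ violates $P_+(m)$, and that its networks have at most $n$ vertices. Apply Lemma 6 repeatedly. Group the steps into \emph{rounds}, where a round has as many steps as there are terminals at its start.

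In each step, the first terminal which is attached to a vertex becomes permanently attached to another terminal. New terminals go to the end of the list. Hence a vertex which is attached to a terminal at the start of a round has been consumed or deleted by the end of it.

Let $X$ be a network in $\psi$, and follow any of its descendants. Each future-locked vertex of $X$ is joined to a terminal by a path of at most $n$ such vertices. In every round, the surviving vertex closest to the terminal along this path is removed. So after $n$ rounds all future-locked vertices of $X$ are gone.

If $X$ has any future-free vertices, one of them is adjacent to a terminal or to a future-locked vertex, since every component meets the boundary. After $n$ rounds this vertex is either gone or attached to a terminal. After $n+1$ rounds it is gone.

At most $m-1$ vertices of $X$ therefore survive $n+1$ rounds. By Lemma 6, these are the only vertices of the descendant which can be past-free. The state reached after $n+1$ rounds has negative norm, so it violates $P_-(m-1)$. This proves Eq.~(\ref{zigzag}). Q.E.D.

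\subsection{Finiteness}\label{finite}

Now restore the phase, and regard $G$ as a function of $z$ in the unit disc. It is not analytic, or even harmonic. But it can be built from analytic functions belonging to subregions.

Let $W(B,A)$ be the sum over forward histories from $A$ to $B$ which consume \emph{every} vertex of $A$, weighted by $z$ for each firing. For empty networks it equals one. Classify the histories from $A$ to $B$ by the sets $A_1$ and $A_2$ of vertices consumed by their forward and backward parts. Each set is itself a network, whose terminals are the edges leaving it. Then
\begin{equation}\label{split}
G(B,A)=\sum_{A_1,A_2}\ \sum_{B_1,B_2}W(B_1,A_1)\,\overline{W(A_2,B_2)} .
\end{equation}
The inner sum is over networks $B_1,B_2$ whose substitution for $A_1,A_2$ turns $A$ into $B$. Both sums are finite.

The following classical theorem will be used \cite{plessner}. A \emph{Stolz angle} at a point $\zeta$ of the unit circle is an open triangle with one corner at $\zeta$ and the other two inside the disc. A \emph{nontangential limit} is a limit at $\zeta$ within every Stolz angle.

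\paragraph{Plessner's theorem.} \emph{Let $g$ be analytic in the unit disc. At almost every point of the circle, either $g$ has a finite nontangential limit, or the image under $g$ of every Stolz angle is dense in $\mathbb{C}$.}

\paragraph{Lemma 7.} \emph{Every $W(B,A)$ is analytic in the disc, and has finite nontangential limits almost everywhere.}

\medskip
Proof: Use induction on the largest number $n$ of vertices in $A$ or $B$, for all boundaries at once. The case $n=0$ is trivial. Let
\begin{equation}
F(\phi,\psi)=\sum_fz^f\,G_{f,0}(\phi,\psi),
\end{equation}
which is analytic in the disc by Eq.~(\ref{poly}).

The terms of Eq.~(\ref{split}) with $A_2$ empty add up to $F(B,A)$. Those with $A_1$ empty add up to $\overline{F(A,B)}$, and only the trivial history belongs to both classes. In every other term, all four networks $A_1,A_2,B_1,B_2$ are nonempty, so each has fewer than $n$ vertices.

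Thus, if the networks in $\psi$ have at most $n$ vertices, part (b) gives
\begin{equation}\label{realpart}
0\le G(\psi,\psi)=2\,\mathrm{Re}\,F(\psi,\psi)-\|\psi\|^2+E(z).
\end{equation}
By the induction hypothesis, $E$ is continuous in the disc and has finite nontangential limits almost everywhere. At such a point, $E$ is bounded on each Stolz angle. By Eq.~(\ref{realpart}), $F(\psi,\psi)$ maps that angle into a half-plane, which is not dense.

Plessner's theorem now shows that $F(\psi,\psi)$ has finite nontangential limits almost everywhere. By polarization, so does $F(B,A)$. Finally, $W(B,A)$ differs from $F(B,A)$ by the terms in which $A_1$ omits a vertex of $A$, and these again involve networks with fewer than $n$ vertices. Q.E.D.

\medskip
There are only countably many networks. Outside a single null set of phases, all the functions $W$ therefore have finite limits as $c\to1$. By Eq.~(\ref{split}), so does $G$. This proves (c).

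\subsection{Gauge Degeneracy}\label{degen}

Take $\theta$ outside the same null set. The quantity $G^\circ$ in Lemma 2 consists of those terms of Eq.~(\ref{split}) in which $A_1$ avoids the marked IER. It too has a finite limit as $c\to1$. This supplies Wall's additional assumption.

For a unitary theory, $U^\dagger U=1$ on the symmetric states of appendix \ref{sym}. The right side of Eq.~(\ref{cancel}) is then $(1-c^2)G^\circ$, which tends to zero. Hence, for any state $\phi$ and any IER,
\begin{equation}
\lim_{c\to1}\Big\langle\phi\,\Big|\,C\!\smile\! i-e^{i\theta}\sum_aU_{ai}\,C\!\smile\! a\Big\rangle_{c,\theta}=0 .
\end{equation}
This proves (d).

\subsection{The Physical Hilbert Space}

For almost every $\theta$, the Abel sum is now a finite, hermitian, positive semidefinite form which annihilates all gauge vectors. Dividing by its null vectors and completing gives the physical Hilbert space of the region. Ref.~\cite{wall} considers discarding the non-original states if they turn out to have negative norm, at the cost of CPT invariance. That is never necessary for these regions.

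Positivity also makes the Cauchy--Schwarz inequality available. If the networks in $\psi$ have no FER's and those in $\phi$ have no IER's, their physical norms equal their kinematic norms, so
\begin{equation}
|G(\phi,\psi)|\le\|\phi\|\,\|\psi\| .
\end{equation}
The total probability for an original state to reach a last moment of time is thus at most one, even if other branches expand forever. Similarly, any state with a nonzero amplitude to come from an original state has strictly positive norm, whether or not its own past is finite.

\section{Examples}\label{exam}

\subsection{Independent Clocks}

Take $V$ vertices, each attached to its own terminal and with both arrows pointing to itself. Let each vertex fire to itself with amplitude one. The resulting network $A$ has
\begin{equation}
G(A,A)=\left(\frac{1-|z|^2}{|1-z|^2}\right)^{V}.
\end{equation}
At $\theta=0$, the coefficient of $c^t$ grows like $t^{V-1}$ and the Abel sum diverges. So the radius of convergence in (a) is optimal, the degree of the polynomial must grow linearly with the number of vertices, and an exceptional set is needed in (c).

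At every other phase the Abel sum is zero, as for the cyclic cosmologies in appendix B of Ref.~\cite{wall}. The theorem does not say that every sector contains physical states.

\subsection{The Bivalent and Trivalent DUCT's}

Wall's two explicit models have noncommuting arrows, but section 5.1 of Ref.~\cite{wall} rewrites them with commuting ones. In that form they have finitely many vertex states, and their transition matrices split into finite blocks. The theorem therefore applies to all their regions with boundary, for all values of the couplings, including those for which the network grows exponentially in both directions of time.

\subsection{Closed Universes}

Suppose that one vertex of a closed network is marked as an observer, and that each transition involving this vertex passes the mark to a vertex of the new FER. The mark is then a conserved charge, so the theorem applies. It also applies to any closed DUCT which conserves the number of vertices, by giving every vertex unit charge.

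\section{Prospects}\label{pros}

\paragraph{Summary of Results.} In any region with a boundary, the regulated sum over histories converges and is positive for all $c<1$. For almost every overall phase, its limit has all four of the properties required in Ref.~\cite{wall}. These conclusions use no information about the transition amplitudes beyond unitarity and local finiteness.

\paragraph{Closed Universes without Charge.} The boundary supplies a gauge-invariant place from which to start numbering the vertices. A closed network has no such place. One could put a marker on an arbitrary vertex and hand it on at each transition. But when several vertices merge, the output does not record which of them carried the marker, and the proof of Lemma 4 fails. I have neither a proof nor a counterexample in this case, which includes the closed versions of Wall's two models. The negative norms found in Ref.~\cite{MY} are a reason not to take the answer for granted.

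\paragraph{Exceptional Phases.} Parts (a) and (b) hold for every $\theta$. Any divergence as $c\to1$ is thus at most a power of $1/(1-c)$, and any limit obtained by a positive rescaling is still positive. When such a limit is also gauge-degenerate has not been determined here.

\appendix
\section{Symmetry Factors}\label{sym}

\subsection{Ordering the Edges}

In Ref.~\cite{wall} the edges at a vertex are unordered, and the kinematic inner product counts isomorphisms. (These are understood to act on half-edges and to fix the boundary.) The regulated inner product is
\begin{equation}\label{wallrule}
\langle B|A\rangle_{c,\theta}=\sum_h\frac{z^f\bar z^{\,b}}{|\mathrm{Aut}(h)|}\prod T,
\qquad T_{ai}=\sqrt{|\mathrm{Aut}(a)|\,|\mathrm{Aut}(i)|}\;U_{\hat a\hat\imath}.
\end{equation}
Here $U_{\hat a\hat\imath}$ is the matrix of $U$ in orthonormal bases, and unfirings contribute $\overline{T_{ai}}$. Histories are counted with their initial and final slices labelled, and $\mathrm{Aut}(h)$ fixes those slices.

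Let $d_v$ be the valence of the vertex $v$. For a network or evolution region $A$, define
\begin{equation}
\iota A=\prod_{v\in A}(d_v!)^{-1/2}\sum_\pi(A,\pi),
\end{equation}
where $\pi$ runs over all orderings of the half-edges at every vertex. By rigidity, $\mathrm{Aut}(A)$ acts freely on the orderings. Hence $\|\iota A\|^2=|\mathrm{Aut}(A)|$, and $\iota$ is an isometry.

Take the transition matrix of the ordered theory to be $\hat U=\iota U\iota^\dagger$. It satisfies the assumptions of section \ref{transit}. It also obeys $\hat U\iota=\iota U$ and $\hat U^\dagger\hat U\iota=\iota$, as needed in section \ref{degen}. A given ordered region occurs $|\mathrm{Aut}(i)|$ times in $\iota i$, so the entries of $\hat U$ are
\begin{equation}
T_{ai}\prod_{v\in i}(d_v!)^{-1/2}\prod_{v\in a}(d_v!)^{-1/2}.
\end{equation}

Now expand $G(\iota B,\iota A)$. Each vertex of a history receives the factor $(d_v!)^{-1/2}$ twice, once at each end of its lifetime. There are $\prod_vd_v!$ ways to order the half-edges at all the vertices of a history $h$. Ordered histories are rigid, so $\mathrm{Aut}(h)$ acts freely on these orderings, and they give $\prod_vd_v!/|\mathrm{Aut}(h)|$ distinct ordered histories. The factorials cancel, leaving Eq.~(\ref{wallrule}). Thus
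\begin{equation}\label{equiv}
\langle B|A\rangle_{c,\theta}=G(\iota B,\iota A).
\end{equation}

\subsection{Charged Closed Networks}

Let a connected closed network have total charge $k\ge1$. Give each vertex one extra port for each unit of its charge, and join the extra ports to $k$ terminals. In the definition of $\iota$, also sum over the $k!$ ways of doing this, with weight $(k!)^{-1/2}$. For an evolution region of charge $q$ the extra ports are legs, and one sums over their $q!$ labellings with weight $(q!)^{-1/2}$.

The resulting objects are rigid, so $\iota$ is again an isometry. Since charge is conserved, $\hat U=\iota U\iota^\dagger$ is well defined. (It vanishes between regions which disagree about which legs are the extra ones.) Its entries acquire a further factor $1/q!$.

A history whose transitions have charges $q_1,\dots,q_t$ admits $k!\,q_1!\cdots q_t!$ routings of the extra edges. This cancels all the new factors, and Eq.~(\ref{equiv}) holds as before. The closed inner product is therefore the restriction of an inner product for a region with $k$ terminals, which proves the last statement of the theorem.

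\end{document}
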